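\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Prob}{\mathbb P}

\title{A short entropy bound for recovering pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costa recently proved that every recovering pair $(\cA,\cB)$ on an
$n$-element set satisfies $|\cA||\cB|\le 2.23949^n$. His proof is
computer-assisted and uses the Fang--Huang theorem on cancellative pairs.
We give a short, self-contained proof that needs neither, with the smaller
constant $(25/8)^{1/\sqrt2}=2.2382\ldots$\,. A few more lines lower the
constant to $2.225$.
\end{abstract}

\maketitle

\section{Introduction}

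A pair $(\cA,\cB)$ of nonempty families of subsets of $[n]=\{1,\dots,n\}$
is \emph{recovering} if, for all $A,A'\in\cA$ and $B,B'\in\cB$,
\[
 A\setminus B=A'\setminus B'\ \Longrightarrow\ A=A',
 \qquad
 B\setminus A=B'\setminus A'\ \Longrightarrow\ B=B'.
\]
Simonyi's sandglass conjecture~\cite{AS} asserts that $|\cA||\cB|\le2^n$
for every recovering pair.

\subsection*{Previous results}
Bounds of the form $|\cA||\cB|\le\mu^n$ were proved with $\mu=2.3264$ by
Holzman and K\"orner~\cite{HK}, $2.284$ by Solt\'esz~\cite{Soltesz},
$2.2682$ by Janzer~\cite{Janzer}, $2.2663$ by Nair and
Yazdanpanah~\cite{NY}, and $2.2543$ by Mond, Souza and
Versteegen~\cite{MSV}. Fang and Huang~\cite{FH} obtained the sharp
constant $9/4$ for the larger class of cancellative pairs (see
Chang~\cite{Chang} for another proof). Together with~\cite{MSV}, this gives
$\mu=2.2499$ for recovering pairs.

The best previous constant is $\mu=2.23949$, due to Costa~\cite{Costa},
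and we know of no other proof of this bound. Costa derives a two-parameter
family of entropy inequalities from estimates on total correlation. He gets
one more inequality by applying the Fang--Huang theorem to the filtered
pairs of~\cite{MSV}. He then passes to a minimal counterexample and bounds a
convex combination of six inequalities by computer.

\subsection*{What is new}
We give a short proof of Costa's theorem, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Every recovering pair $(\cA,\cB)$ on $[n]$ satisfies
\[
 |\cA||\cB|\le(25/8)^{n/\sqrt2}\le 2.23949^n .
\]
\end{theorem}

The whole proof is in Section~\ref{sec:proof}. It uses one entropy
inequality and one comparison of power series. It involves no earlier result
on recovering or cancellative pairs, no induction on $n$, and no computer
verification. Section~\ref{sec:refine}, which is not needed for
Theorem~\ref{thm:main}, shows that the same two lemmas give $2.225^n$.

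We start as in \cite[Lemma~3.2]{Costa}: we expand $H(A\setminus B)$ for
random $A\in\cA$ and $B\in\cB$, split $H(B)$ among the coordinates by the
chain rule (as in the usual proof of Shearer's inequality), and compare the
marginals with a threshold $\lambda$. A related use of $H(A\setminus B)$
appears in \cite[Proposition~4.1]{MSV}. The new step is to apply the chain
rule to $B\setminus C$ instead of $B$, and to average over $C\in\cA$. This
loses no entropy, and it improves the bound on the share of coordinate $i$
by the factor $\Prob(i\notin A)$. It can be seen as a coordinatewise form
of the entropy argument of Holzman and K\"orner~\cite{HK}.

\subsection*{Notation}
We write $\log$ for the logarithm to base $2$, $H$ for Shannon entropy, and
$h(t)=-t\log t-(1-t)\log(1-t)$ for the binary entropy function, so that
$0\le h\le1$. We use the chain rule, subadditivity, and the facts that
neither conditioning nor applying a function increases entropy.

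\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $A$ and $B$ be independent and uniformly distributed on $\cA$ and
$\cB$, so that $H(A)+H(B)=\log(|\cA||\cB|)$. Put
\[
 a_i=\Prob(i\in A),\qquad b_i=\Prob(i\in B),\qquad
 p_i=a_i(1-b_i),\qquad q_i=b_i(1-a_i).
\]
Thus $p_i=\Prob(i\in A\setminus B)$ and $q_i=\Prob(i\in B\setminus A)$.

\begin{lemma}\label{lem:weights}
There are numbers $v_1,\dots,v_n$ with $0\le v_i\le(1-a_i)h(b_i)$ such that
\[
 \sum_i v_i=H(B)
 \qquad\text{and}\qquad
 H(A)+\sum_i a_iv_i\le\sum_i h(p_i).
\]
\end{lemma}

\begin{proof}
Fix $C\in\cA$. Let $D=B\setminus C$, let $D_i$ be the indicator of the
event $i\in D$, and put
\[
 v_i(C)=H(D_i\mid D_1,\dots,D_{i-1}).
\]
Then $v_i(C)=0$ if $i\in C$, and $0\le v_i(C)\le h(b_i)$ otherwise. By the
recovering property $D$ determines $B$, so $\sum_i v_i(C)=H(D)=H(B)$. For
every $S\subseteq[n]$, the set $D\cap S$ is a function of $B\cap S$, and
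hence
\[
 H(B\cap S)\ge H(D\cap S)
 =\sum_{i\in S}H\bigl(D_i\mid (D_j)_{j\in S,\,j<i}\bigr)
 \ge\sum_{i\in S}v_i(C).
\]
Let $v_i$ be the average of $v_i(C)$ over $C\in\cA$. The proportion of sets
$C\in\cA$ that miss $i$ is $1-a_i$, so $0\le v_i\le(1-a_i)h(b_i)$.
Averaging also gives $\sum_i v_i=H(B)$, and $H(B\cap S)\ge\sum_{i\in S}v_i$
for every $S$.

By the recovering property, $A\setminus B$ determines $A$. Given $A=S$, the
sets $A\setminus B$ and $B\cap S$ determine each other, and $B$ is still
uniform on $\cB$. Therefore
\begin{align*}
 \sum_i h(p_i)\ge H(A\setminus B)
 &=H(A)+H(A\setminus B\mid A)\\
 &=H(A)+\frac1{|\cA|}\sum_{S\in\cA}H(B\cap S)
 \ge H(A)+\sum_i a_iv_i. \qedhere
\end{align*}
\end{proof}

The second lemma is an inequality of Pinsker type, which we prove by the
standard method of bounding a moment generating function.
Theorem~\ref{thm:main} needs only the case $z=1/4$.

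\begin{lemma}\label{lem:pinsker}
For all $p,q\in[0,1]$ and $0<z\le3/10$,
\[
 h(p)+h(q)+2(p-q)^2+(p+q)\log z\le2\log(1+z).
\]
\end{lemma}

\begin{proof}
For $w>0$ and $0<r<1$, concavity of the logarithm gives
\[
 h(r)+r\log w=r\log\frac wr+(1-r)\log\frac1{1-r}\le\log(1+w),
\]
and the inequality extends to $r\in\{0,1\}$ by continuity. Put $d=p-q$ and
$s=4d\ln2$. Taking $(r,w)=(p,ze^{s})$ and $(r,w)=(q,ze^{-s})$ and adding,
we get
\begin{align*}
 h(p)+h(q)+4d^2+(p+q)\log z
 &\le\log\bigl((1+ze^{s})(1+ze^{-s})\bigr)\\
 &=2\log(1+z)+\log\Bigl(1+\frac{2z}{(1+z)^2}(\cosh s-1)\Bigr).
\end{align*}
It remains to show that the last term is at most $2d^2$. Let
$\sigma=1/(8\ln2)=0.180\ldots$\,. Then $z/(1+z)^2\le30/169<\sigma$. Also
$\sigma>1/6$, so for every $k\ge1$,
\[
 \frac{(2k)!}{k!}=2\cdot6\cdot10\cdots(4k-2)\ge2\sigma^{1-k}.
\]
Consequently
\[
 1+\frac{2z}{(1+z)^2}(\cosh s-1)
 \le1+\sum_{k\ge1}\frac{2\sigma s^{2k}}{(2k)!}
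 \le1+\sum_{k\ge1}\frac{\sigma^ks^{2k}}{k!}
 =e^{\sigma s^2}=2^{2d^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\lambda=\sqrt2-1$, $x_i=\frac12-a_i$ and $y_i=\frac12-b_i$. The
numbers $v_i$ of Lemma~\ref{lem:weights} satisfy
\[
 (\lambda-a_i)v_i\le2x_i^2h(b_i).
\]
This is trivial if $a_i\ge\lambda$. Otherwise it follows from
$v_i\le(1-a_i)h(b_i)$ and the identity
\[
 2\bigl(\tfrac12-a\bigr)^2-(\lambda-a)(1-a)
 =\bigl(a-1+\tfrac1{\sqrt2}\bigr)^2 .
\]
Hence Lemma~\ref{lem:weights} gives
\[
 H(A)+\lambda H(B)
 \le\sum_i\bigl[h(p_i)+(\lambda-a_i)v_i\bigr]
 \le\sum_i\bigl[h(p_i)+2x_i^2h(b_i)\bigr].
\]
Adding the same inequality with $\cA$ and $\cB$ interchanged, we obtain
\begin{equation}\label{eq:sum}
 \sqrt2\,\log(|\cA||\cB|)\le\sum_iF_i,
 \qquad
 F_i=h(p_i)+h(q_i)+2x_i^2h(b_i)+2y_i^2h(a_i).
\end{equation}

Fix $i$ and drop it from the notation. Since $p-q=y-x$ and
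$p+q=\frac12-2xy$, we have
\begin{equation}\label{eq:xy}
 x^2+y^2=(p-q)^2+\tfrac12-(p+q).
\end{equation}
Using $h(a),h(b)\le1$, then \eqref{eq:xy}, and then Lemma~\ref{lem:pinsker}
with $z=1/4$, we get
\[
 F\le h(p)+h(q)+2(p-q)^2-2(p+q)+1\le2\log\frac54+1=\log\frac{25}8 .
\]
So \eqref{eq:sum} gives $|\cA||\cB|\le(25/8)^{n/\sqrt2}$. Finally,
$\ln(25/8)=1.1394\ldots$ is less than $\sqrt2\,\ln2.23949=1.1402\ldots$\,.
\end{proof}

\section{A better constant}\label{sec:refine}

The last step above replaced $h(a)$ and $h(b)$ by $1$. Keeping one more
term of their Taylor expansions improves the bound.

\begin{proposition}
Every recovering pair $(\cA,\cB)$ on $[n]$ satisfies
$|\cA||\cB|\le2.225^n$.
\end{proposition}

\begin{proof}
We again bound a single term $F$ of \eqref{eq:sum}. Since $h(\frac12)=1$,
$h'(\frac12)=0$ and $h''\le-4/\ln2$, we have $h(a)\le1-2x^2/\ln2$ and
$h(b)\le1-2y^2/\ln2$. Put $t=2xy=\frac12-(p+q)$. By \eqref{eq:xy} and
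Lemma~\ref{lem:pinsker} with $z=3/10$,
\begin{align*}
 F&\le h(p)+h(q)+2(p-q)^2+2t-\frac{2t^2}{\ln2}\\
  &\le2\log\frac{13}{10}+\Bigl(\frac12-t\Bigr)\log\frac{10}3
     +2t-\frac{2t^2}{\ln2}.
\end{align*}
After multiplication by $\ln2$, the terms involving $t$ are
$t\ln\frac65-2t^2$, which is at most $\frac18(\ln\frac65)^2$. Hence
\[
 F\ln2\le2\ln\frac{13}{10}+\frac12\ln\frac{10}3
   +\frac18\Bigl(\ln\frac65\Bigr)^2
 <0.5248+0.6020+0.0042=1.131 .
\]
Since $\sqrt2\,\ln2.225=1.13102\ldots$, the result follows from
\eqref{eq:sum}.
\end{proof}

\end{document}
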